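\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Does a faster road speed up the invasion?\\ KPP road-field systems with arbitrary exchange terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the road-field model of Berestycki, Roquejoffre and Rossi with exchange terms that vary along the road, without periodicity or any other recurrence assumption. We prove that the invasion along a straight road is monotone in the road diffusivity $D$, in the entry rate and in the exit rate. The dependence on $D$ is strict exactly above the threshold $D=2d$. The proof rests on a comparison principle for the cumulated density. This principle also yields a formula for the time at which the invasion reaches a point $x$, up to $O(\sqrt{x\log x})$. We then show that monotonicity depends on the geometry. There is a periodic curved road, with constant exchange terms, which accelerates the invasion for one diffusivity but not for a larger one. Monotonicity can also fail in a truncated field. These results answer questions raised by Giletti, Monsaingeon and Zhou.
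\end{abstract}

\noindent{\small\textbf{Keywords.} Reaction-diffusion systems, spreading speed, heterogeneous media, comparison principle.}

\section{Introduction}

The Fisher-KPP equation $\partial_tv=d\Delta v+f(v)$ is the standard model of a biological invasion. Throughout, $d>0$ and $f\in C^{1,\beta}_{loc}([0,\infty))$, $0<\beta<1$, satisfies
\[
f(0)=f(1)=0,\qquad v\mapsto f(v)/v\ \text{ is strictly decreasing and tends to }-\infty .
\]
We write $r=f'(0)$, $\alpha_K=\sqrt{r/d}$ and $c_K=2\sqrt{dr}$. Solutions with compactly supported data spread with speed $c_K$ \cite{AW}.

To describe the effect of a transport line, Berestycki, Roquejoffre and Rossi \cite{BRR} coupled this equation, set in the field $\Omega=\R\times(0,\infty)$, with a diffusion on the road $\{y=0\}$:
\begin{equation}\label{model}
\begin{cases}
\partial_tu-D\partial_x^2u=\nu(x)v(t,x,0)-\mu(x)u, & x\in\R,\\
\partial_tv-d\Delta v=f(v), & (x,y)\in\Omega,\\
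-d\partial_yv(t,x,0)=\mu(x)u-\nu(x)v(t,x,0), & x\in\R.
\end{cases}
\end{equation}
Here $\nu$ is the rate of entry on the road and $\mu$ is the rate of exit. For constant rates, they showed that the speed along the road exceeds $c_K$ if and only if $D>2d$. Giletti, Monsaingeon and Zhou \cite{GMZ} obtained the same threshold for periodic rates. Later work treats heterogeneous reaction terms \cite{Af,BDR,Zh} and conical fields \cite{Du,HL}.

The last section of \cite{GMZ} leaves three questions open. Is the speed monotone in $D$ when the exchanges are heterogeneous? (This is asked there for truncated fields, and more generally for the principal eigenvalue that determines the speed.) How does the speed depend on the exchange terms, in the spirit of Nadin's results for the single equation \cite{Na}? Is there still a diffusion threshold in the general periodic framework, and in particular for curved roads?

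The dependence results that we know of concern systems invariant in $x$ \cite{BRR,BGT,Pa,Te}. In a heterogeneous medium, diffusion also carries individuals away from favorable places, and KPP speeds need not increase with it \cite{ES}. The parabolic comparison principle does not help, since a change of $\mu$ or $\nu$ takes from one compartment what it gives to the other.

We show that there is nevertheless a hidden order in \eqref{model}. It settles the monotonicity of the speed in the half-plane, even for non-periodic exchanges. We also show that the answer is negative for curved roads and for truncated fields.

\subsection{Main results}

We only assume that $\mu,\nu\geq0$ are bounded in $C^{1,\beta}(\R)$ and that, for some $\ell_0,m_0>0$,
\begin{equation}\label{hyp}
\max_{[x,x+\ell_0]}\mu\geq m_0\quad\text{and}\quad\max_{[x,x+\ell_0]}\nu\geq m_0\qquad\text{for all }x\in\R .
\end{equation}
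Initial data are non-negative, non-trivial, H\"older continuous and compactly supported. We study the propagation to the right.

\begin{theo}\label{th:liouville}
System \eqref{model} has a unique non-negative, non-trivial and bounded stationary solution $(U_\infty,V_\infty)$. Both components have positive infimum.
\end{theo}

Under \eqref{hyp} alone one cannot expect a spreading speed, so we describe the invasion by its arrival time. For $D>d$ let $k_*=rD/(D-d)$. For $k\geq k_*$ and $a\in\R$, let $(U_a,V_a)$ be the solution in $\{x>a\}$ of
\begin{equation}\label{Ua}
\begin{cases}
-DU''+kU=\nu V(x,0)-\mu U,\qquad -d\Delta V+kV=rV,\\
-d\partial_yV(x,0)=\mu U-\nu V(x,0),\qquad U(a)=1/D,\quad V(a,\cdot)=0,
\end{cases}
\end{equation}
which is bounded and decays exponentially in $y$ (see Section~\ref{sec:cumul}). For $b\geq a$ set
\[
\Gamma(k;a,b)=-\log\Big(DU_a(b)+d\int_0^\infty V_a(b,y)\,dy\Big).
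\]
If $D\geq2d$, the \emph{invasion time} of $x>0$ is
\begin{equation}\label{T}
T(x)=\sup\Big\{\sum_{i=1}^n\frac{\Gamma(k_i;x_{i-1},x_i)}{k_i}\ :\ n\geq1,\ \ 0=x_0<\dots<x_n=x,\ \ k_1\geq\dots\geq k_n\geq k_*\Big\}.
\end{equation}
If $D\leq2d$ we set $T(x)=x/c_K$. The two definitions agree at $D=2d$, by \eqref{Tbound} below. We write $E(x)=\sqrt{x\log x}$.

\begin{theo}\label{th:time}
For every solution $(u,v)$ of \eqref{model} there is $C>0$ such that, as $x\to+\infty$:
\begin{itemize}
\item $u(t,x)+v(t,x,y)\to0$, uniformly in $y\geq0$ and $0\leq t\leq T(x)-CE(x)$;
\item $|u(t,x)-U_\infty(x)|+|v(t,x,y)-V_\infty(x,y)|\to0$, uniformly in $t\geq T(x)+CE(x)$ and locally uniformly in $y\geq0$.
\end{itemize}
\end{theo}

For the single equation, exponents like $\Gamma$ go back to G\"artner and Freidlin \cite{GF}. The ordering of the $k_i$ is a dual form of Freidlin's constraint \cite{Fr} that growth cannot be stored beyond the carrying capacity. In general heterogeneous media, Berestycki and Nadin \cite{BN} bound the minimal and maximal speeds by generalized principal eigenvalues, and these speeds may differ \cite{GGN}. Here Theorem~\ref{th:time} identifies them as
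\[
c_-=\liminf_{x\to+\infty}\frac{x}{T(x)},\qquad c_+=\limsup_{x\to+\infty}\frac{x}{T(x)} .
\]
Our main result compares two roads bordering the same field.

\begin{theo}\label{th:mono}
Let $T$ and $\tilde T$ be the invasion times associated with $(D,\mu,\nu)$ and $(\tilde D,\tilde\mu,\tilde\nu)$.
\begin{enumerate}[$(i)$]
\item If $\tilde D\geq D$, $\ \tilde\mu/\tilde D\leq\mu/D$ and $\tilde\nu\geq\nu$, then $\tilde T\leq T$.
\item If moreover $\tilde D>\max\{D,2d\}$, then $\tilde T(x)\leq T(x)-cx$ for some $c>0$ and all large $x$.
\item If $\tilde D=D$, if $\tilde\nu=\nu$ is constant, and if $\tilde\mu=\rho*\mu$ for a compactly supported probability measure $\rho$, then $\tilde T(x)\geq T(x)-CE(x)$ for large $x$.
\end{enumerate}
\end{theo}

For periodic exchange terms, $c_-=c_+$ is the rightward spreading speed $c^*$ of \cite[Theorem 1.2]{GMZ}. To our knowledge, the monotonicity in the following immediate consequence is new already in that case.

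\begin{cor}
The speeds $c_\pm$ equal $c_K$ for $D\leq2d$, and they are strictly increasing in $D$ on $[2d,\infty)$. They are non-increasing in $\mu$ and non-decreasing in $\nu$ for the pointwise order. If $\nu$ is constant and $\mu$ is periodic, then $c^*$ is at least the speed obtained by replacing $\mu$ with its mean.
\end{cor}

Consider now a curved road. The field is $\{y>h(x)\}$, with outer normal $n$ and arclength $s$ on its boundary. Following \cite{Du}, the system reads
\begin{equation}\label{curved}
\partial_tu-D\partial_s^2u=\nu v-\mu u,\qquad\partial_tv-d\Delta v=f(v),\qquad d\partial_nv=\mu u-\nu v .
\end{equation}

\begin{theo}\label{th:curved}
Let $\mu>0$ and $\nu\geq c_K$ be constants, and let $D_1>2d$. There are a smooth periodic function $h\leq0$ and $D_2>D_1$ such that the solutions of \eqref{curved} satisfy:
\begin{itemize}
\item if $D=D_1$, then $\displaystyle\liminf_{t\to\infty}\inf_{[0,ct]\times[1,2]}v>0$ for some $c>c_K$;
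\item if $D=D_2$, then $\displaystyle\lim_{t\to\infty}\sup_{x\geq ct}(u+v)=0$ for every $c>c_K$.
\end{itemize}
\end{theo}

Thus, as in Braess's paradox, improving the road can cancel all its benefit. In particular, there is in general no diffusion threshold in the periodic framework.

Finally, let $c_R^*$ be the speed defined in \cite[Section 4]{GMZ} for a straight road and the truncated field $\{0<y<R\}$, with $v=0$ on $\{y=R\}$.

\begin{prop}\label{prop:strip}
If $r>d\pi^2/R^2$, there are smooth positive periodic exchange terms and $D_1<D_2$ such that $c_R^*(D_1)>c_R^*(D_2)$.
\end{prop}

\paragraph{Outline of the paper.} Section~\ref{sec:cauchy} deals with the evolution problem and its stationary solution. Section~\ref{sec:cumul} contains the new comparison principle and the properties of $\Gamma$. Theorems~\ref{th:time} and~\ref{th:mono} are proved in Sections~\ref{sec:time} and~\ref{sec:mono}, and the two counterexamples are built in Section~\ref{sec:counter}.

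\section{The Cauchy problem and stationary solutions}\label{sec:cauchy}

\subsection{Preliminaries}

We write $\mu_1=\sup\mu$ and $\nu_1=\sup\nu$. The letters $c$ and $C$ denote positive constants that may change from line to line.

The parabolic comparison principle and the well-posedness of \eqref{model} are proved in \cite[Proposition 2.1 and Theorem 2.3]{GMZ}. Periodicity only serves there to build large stationary supersolutions, which we obtain as follows. By \eqref{hyp}, $\mu\geq m_0/2$ on a relatively dense family of intervals of fixed length. Glue concave parabolic arcs inside these intervals and add a large constant. This gives a bounded $Z\geq1$ with $-DZ''+\mu Z\geq1$. Then $K\big(Z,(1+e^{-\omega y})/(2\nu_1)\big)$ is a supersolution if $\omega$ and then $K$ are large. Hence solutions are bounded and, by parabolic estimates, uniformly continuous.

The linearized system is obtained by replacing $f(v)$ with $rv$. Its solutions lie above those of \eqref{model} with the same data, and it has the supersolution
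\begin{equation}\label{lingrowth}
e^{Ct}\big(1,\ \mu_1d^{-1}(1+e^{-y})\big).
\end{equation}
Its solutions with compactly supported data decay in space faster than any exponential, and satisfy for every $\alpha\in\R$
\begin{equation}\label{moment}
\frac{d}{dt}\Big(\int_\R e^{\alpha x}u+\int_\Omega e^{\alpha x}v\Big)=D\alpha^2\int_\R e^{\alpha x}u+(d\alpha^2+r)\int_\Omega e^{\alpha x}v .
\end{equation}
The next lemma involves the field only. We set $Q_x=[x-1,x]\times[1,2]$.

\begin{lem}\label{lem:field}
\begin{enumerate}[$(a)$]
\item Let $v\geq0$ satisfy $\partial_tv\geq d\Delta v+rv$ in $\Omega$. If $t\geq1$ and $|x-x'|\leq At$, then
\[
\inf_{Q_{x'}}v(t_0+t)\geq c_A\,t^{-2}e^{rt-|x-x'|^2/(4dt)}\int_{Q_x}v(t_0).
\]
\item There are $\eta_0\in(0,1)$ and constants $C_R$, depending only on $d$, $f$ and $R$, with the following property. If $v\geq0$ solves $\partial_tv=d\Delta v+f(v)$ in $\Omega$ and $v(t_0)\geq\eta$ on $Q_x$, with $\eta\in(0,1]$, then $v(t)\geq\eta_0$ on $[x-R,x+R]\times[1,R]$ for all $t\geq t_0+C_R(1+|\log\eta|)$.
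\end{enumerate}
\end{lem}

\begin{proof}
Part $(a)$ follows from the Dirichlet heat kernel of $\Omega$, which is $(4\pi dt)^{-1}e^{-|z-z'|^2/(4dt)}(1-e^{-yy'/(dt)})$ for $z=(x,y)$ and $z'=(x',y')$.

For $(b)$, choose $\delta\in(0,1)$ with $f(v)\geq rv/2$ on $[0,\delta]$. Choose $\varrho\geq1$ such that the principal Dirichlet eigenvalue of $-d\Delta$ in a ball of radius $\varrho$ is at most $r/4$. Given a point $(x',y')$ of the rectangle, take the ball centered at $(x',\max\{y',\varrho+\frac12\})$, with eigenfunction $\Phi$ of maximum $1$. Since $\min\{v,1\}$ is a supersolution of the heat equation, $v(t_0+1)\geq c_R\eta$ on this ball. We conclude with the subsolution $\min\{\delta,c_R\eta e^{r(t-t_0-1)/4}\}\Phi$, because $\Phi(x',y')\geq c(\varrho)$.
\end{proof}

\subsection{The Liouville type result}

\begin{prop}\label{prop:entire}
System \eqref{model} has at most one bounded non-negative solution defined for all $t\in\R$ with $\inf_{y\geq1}v>0$. Both its components have positive infimum.
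\end{prop}

\begin{proof}
Let $(P,Q)\geq0$ be a linear combination of such solutions, with $\partial_tQ-d\Delta Q+CQ\geq0$ and $\inf_{y\geq1}Q>0$. We claim that $\inf P>0$ and $\inf Q>0$.

If not, translations in $(t,x)$ and parabolic estimates produce a pair with the same properties, for limiting exchange terms satisfying \eqref{hyp}, such that $P$ or $Q$ vanishes somewhere. The strong maximum principle excludes a zero of $Q$ in $\Omega$. Hopf's lemma excludes one on $\{y=0\}$, where $-d\partial_yQ+\nu Q\geq0$. If $P$ vanishes, then $P\equiv0$ at earlier times. Hence $\nu Q(\cdot,0)\equiv0$ at those times, which is impossible.

The claim applies to any two solutions $(u_1,v_1)$ and $(u_2,v_2)$. Let $\vartheta>0$ be the largest number with $(P,Q):=(u_1,v_1)-\vartheta(u_2,v_2)\geq0$. If $\vartheta<1$, then
\[
\partial_tQ-d\Delta Q+CQ\geq f(\vartheta v_2)-\vartheta f(v_2)\geq c>0 .
\]
So $\inf_{y\geq1}Q>0$, and the claim contradicts the maximality of $\vartheta$. We conclude by symmetry.
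\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
The solution starting from a large stationary supersolution decreases to a stationary solution. By Lemma~\ref{lem:field}$(b)$, this one and every other non-trivial one satisfy $V\geq\eta_0$ for $y\geq1$. Apply Proposition~\ref{prop:entire}.
\end{proof}

\section{A comparison principle for the cumulated density}\label{sec:cumul}

In this section $D>d$ and $k\geq k_*$. We set
\[
p=\sqrt{k/D},\qquad q=q(k)=\sqrt{(k-r)/d},\qquad\theta=q^2-p^2,\qquad\sigma=\mu/D .
\]
The numbers $p$ and $q$ are the decay rates of the road and of the field when they are uncoupled. The condition $k\geq k_*$ means exactly that $\theta\geq0$.

\subsection{The cumulated system}

Let $(U,V)$ be a classical solution of
\begin{equation}\label{lin}
\begin{cases}
-DU''+(k+\mu)U-\nu V(x,0)=g_1,\\
-d\Delta V+(k-r)V=g_2,\\
-d\partial_yV(x,0)=\mu U-\nu V(x,0).
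\end{cases}
\end{equation}
Its \emph{cumulated density} is
\[
S(x,y)=DU(x)+d\int_0^yV(x,y')\,dy',\qquad\text{with}\quad w(x)=S(x,0),\quad W(x)=S(x,+\infty).
\]
Passing to $S$ is the analytic counterpart of Siegmund's duality for stochastically monotone processes \cite{Si}. The weights $D$ and $d$ give the same horizontal diffusivity to the road and to the field.

\begin{lem}\label{lem:id}
We have
\begin{align}
\A S&:=-\Delta S+q^2(S-w)+p^2w=g_1+\int_0^yg_2\,dy',\label{A}\\
\B S&:=-w''-\frac{\nu}{d}\,\partial_yS(x,0)+(p^2+\sigma)w=g_1 .\label{B}
\end{align}
If $V$ and its derivatives decay exponentially in $y$, then also
\begin{equation}\label{W}
-W''+q^2W=\theta w+g_1+\int_0^\infty g_2\,dy .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{B} is the first line of \eqref{lin}. Integrating the second line in $y$ gives
\[
-\Delta S+q^2(S-w)=-w''-d\partial_yV(x,0)+\int_0^yg_2\,dy' .
\]
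By the other two lines, $-w''-d\partial_yV(x,0)=g_1-p^2w$. This proves \eqref{A}, and \eqref{W} follows as $y\to\infty$.
\end{proof}

The exchange terms have disappeared from \eqref{A}. In \eqref{B}, $\sigma$ multiplies $w$ and $\nu$ multiplies $\partial_yS$, and both these quantities have a sign when $(U,V)\geq0$. The system is nonlocal, but it obeys the maximum principle.

\begin{lem}\label{lem:mp}
Let $-\infty\leq a<\infty$. Let $S$ be bounded and continuous on $\{x\geq a,\,y\geq0\}$, and of class $C^2$ on $\{x>a,\,y\geq0\}$. Assume that $\A S\leq0$ and $\B S\leq0$ for $x>a$, and that $S(a,\cdot)\leq0$ if $a$ is finite. Then $S\leq0$.
\end{lem}

\begin{proof}
The function $\chi=2p^{-2}+\sqrt{1+x^2+y^2}$ satisfies $\A\chi>0$ and $\B\chi>0$. Suppose that $S-\eps\chi$ has a positive maximum $M$. If it is reached at a point with $y>0$, then at this point $\A(S-\eps\chi)\geq q^2M-\theta M>0$, because $\theta\geq0$. If it is reached on $\{y=0\}$, then $\B(S-\eps\chi)\geq p^2M>0$ there. Both cases are impossible. Let $\eps\to0$.
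\end{proof}

We can now solve \eqref{Ua}. Start from $V^0=0$. Let $U^{n+1}$ be the bounded solution of the road equation with source $\nu V^n(\cdot,0)$ and $U^{n+1}(a)=1/D$. Let $V^{n+1}$ be the bounded solution of the field equation with Robin data $\mu U^{n+1}$ and $V^{n+1}(a,\cdot)=0$. It is H\"older continuous up to $x=a$, by odd reflection, and $O(e^{-qy})$.

The sequence is non-decreasing, so each term solves \eqref{lin} with $g_1\leq0$ and $g_2=0$. Constants are supersolutions of \eqref{A}--\eqref{B}, so Lemma~\ref{lem:mp} gives $S^n\leq1$. Hence $U^n\leq1/D$ and $V^n\leq\mu_1(Ddq)^{-1}e^{-qy}$. By elliptic estimates the limit solves \eqref{Ua}, and it is unique by Lemma~\ref{lem:mp}.

We denote by $S_a,w_a,W_a$ the associated functions. Thus $\A S_a=0$, $\B S_a=0$, $S_a(a,\cdot)=1$, $\partial_yS_a\geq0$, and $\Gamma(k;a,b)=-\log W_a(b)$. Note that $\Gamma$ depends on the coefficients only through $(p,q,\sigma,\nu/d)$. Any values $0<p\leq q$ arise from some choice of $k$ and $D$.

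\begin{prop}\label{prop:Gamma}
\begin{enumerate}[$(a)$]
\item $p(b-a)\leq\Gamma(k;a,b)\leq q(b-a)$.
\item $\Gamma(k;a,b)\geq\Gamma(k;a,b')+\Gamma(k;b',b)$ for $a\leq b'\leq b$.
\item If $[a',b']\subset[a,b]$, then $0\leq\Gamma(k;a,b)-\Gamma(k;a',b')\leq Ck\,(a'-a+b-b')$.
\item In the range $0<p\leq q$, $\Gamma$ is non-decreasing in $p$, $q$ and $\sigma$, and non-increasing in $\nu$. In particular it is non-decreasing in $k$.
\item For fixed $q$ and $\nu$, $\Gamma$ is concave in $(\log\theta,\sigma)$, for $0<\theta<q^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $0\leq w_a\leq W_a$, \eqref{W} gives $p^2W_a\leq W_a''\leq q^2W_a$. This proves $(a)$, as well as $W_a(b)\geq W_a(b')e^{-q(b-b')}$ for $b\geq b'\geq a$. By Lemma~\ref{lem:mp},
\[
w_a(a')\,S_{a'}\leq S_a\leq W_a(a')\,S_{a'}\qquad\text{for }x\geq a'\geq a .
\]
The second inequality gives $(b)$. By \eqref{B}, $w_a(a')\geq e^{-\sqrt{p^2+\sup\sigma}\,(a'-a)}$, and $(c)$ follows.

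For $(d)$, let $\tilde p\leq p$, $\tilde q\leq q$, $\tilde\sigma\leq\sigma$ and $\tilde\nu\geq\nu$, with $\tilde p\leq\tilde q$. Then
\begin{align*}
\tilde\A S_a&=-(q^2-\tilde q^2)(S_a-w_a)-(p^2-\tilde p^2)w_a\leq0,\\
\tilde\B S_a&=-d^{-1}(\tilde\nu-\nu)\,\partial_yS_a(x,0)-(p^2-\tilde p^2+\sigma-\tilde\sigma)w_a\leq0 .
\end{align*}
Hence $S_a\leq\tilde S_a$ by Lemma~\ref{lem:mp}.

For $(e)$ we take geometric means, as in \cite{BH,GMZ}. Let $(\theta_z,\sigma_z)$ be a compact continuous family of parameters, with solutions $S_z>0$, and let $\rho$ be a probability measure. Set
\[
\bar\theta=\exp\int\log\theta_z\,d\rho,\qquad\bar\sigma=\int\sigma_z\,d\rho,\qquad\bar S=\exp\int\log S_z\,d\rho .
\]
Jensen's inequality gives
\[
-\frac{\Delta\bar S}{\bar S}\geq-\int\frac{\Delta S_z}{S_z}\,d\rho=-q^2+\int\theta_z\frac{w_z}{S_z}\,d\rho\geq-q^2+\bar\theta\,\frac{\bar w}{\bar S},
\]
and, on $\{y=0\}$,
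\[
-\frac{\bar w''}{\bar w}-\frac\nu d\,\frac{\partial_y\bar S}{\bar w}\geq\int(\theta_z-q^2-\sigma_z)\,d\rho\geq\bar\theta-q^2-\bar\sigma .
\]
So $\bar S$ is a supersolution for the parameters $(\bar\theta,\bar\sigma)$, and it equals $1$ at $x=a$. Lemma~\ref{lem:mp} yields
\begin{equation}\label{jensen}
\Gamma_{\bar\theta,\bar\sigma}\geq\int\Gamma_{\theta_z,\sigma_z}\,d\rho(z),
\end{equation}
which proves $(e)$.
\end{proof}

The function $q(k)/k$ increases on $[r,2r]$, decreases afterwards, and has maximum $1/c_K$. Since $p=q$ at $k=k_*$, part $(a)$ shows that
\begin{equation}\label{Tbound}
\Gamma(k_*;a,b)=q(k_*)(b-a),\qquad\frac{q(k_*)}{k_*}\,x\leq T(x)\leq\frac{x}{c_K}\quad\text{ if }D\geq2d .
\end{equation}

\subsection{The response to a localized source}

Fix any $k^*>k_*$. In this subsection $k\in[k_*,k^*]$, and the constants do not depend on $k$, $a$, $b$ or $x$. Fix a smooth function $\varphi\not\equiv0$ supported in $Q_0$, with $0\leq\varphi\leq1$. Let $\varphi_a$ be its translate supported in $Q_a$, and let $(u_a,v_a)$ solve the linearized system with initial data $(0,\varphi_a)$. We set
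\[
(U,V)=\int_0^\infty e^{-kt}(u_a,v_a)\,dt .
\]
The pair $(u_a,v_a)$ is the increasing limit of the parabolic version of the iteration above. The Laplace transforms of these iterates are the elliptic iterates on the whole line, with source $g_2=\varphi_a$, and Lemma~\ref{lem:mp} bounds their cumulated densities by $p^{-2}$. Therefore $(U,V)$ solves \eqref{lin} on the whole line with $g_1=0$ and $g_2=\varphi_a$, and it satisfies $W\leq C$ and $V\leq Ce^{-qy}$. With $G(x)=e^{-q|x|}/(2q)$, \eqref{W} reads
\begin{equation}\label{conv}
W=G*\Big(\theta w+\int_0^\infty\varphi_a\,dy\Big).
\end{equation}
Both $w$ and $W$ are non-negative supersolutions on $\R$ of an equation $-z''+Cz=0$. So each of them varies by a bounded factor on intervals of bounded length.

\begin{lem}\label{lem:harnack}
For all $x\in\R$, $R\geq2$ and $b\geq a$,
\begin{gather}
c\,w(x)\leq\int_{Q_x}V,\qquad\int_{x-1}^x\int_0^RV\leq C_R\,w(x),\qquad\int_{Q_a}V\geq c,\label{H1}\\
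c\,e^{-\Gamma(k;a,b)}\leq W(b)\leq W(a)\,e^{-\Gamma(k;a,b)} .\label{H2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{hyp}, $-d\partial_yV+\nu_1V\geq\mu U\geq c\,w(x)$ on an interval of the road of fixed length, at a bounded distance from $x$. Comparison with the Robin problem with constant coefficient $\nu_1$ gives the first inequality. The third one follows by comparison with the Dirichlet problem with source $\varphi_a$.

The even extension in $y$ of $e^{-\nu_1y/d}V$ is a non-negative weak supersolution of an elliptic equation with bounded coefficients. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the integral of $V$ over $[x-R,x+R]\times[0,R]$ is at most $C_R$ times its infimum there. We may assume $R\geq\ell_0+2$. Then \eqref{hyp} and $-w''+Cw\geq\nu V(\cdot,0)$ show that $w(x)$ is at least $c$ times this infimum. This is the second inequality.

In particular $w(a)\geq c$. Since $\varphi_a=0$ for $x\geq a$, Lemma~\ref{lem:mp} gives $w(a)S_a\leq S\leq W(a)S_a$ there. This proves \eqref{H2}.
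\end{proof}

The next result says that the road holds a fixed fraction of the leading edge as soon as $\theta>0$.

\begin{prop}\label{prop:gain}
For every $\eps>0$ there is $c>0$ such that $\Gamma(k;a,b)\leq(q(k)-c)(b-a)$ for all $k\in[k_*+\eps,k^*]$ and all $a\leq b$.
\end{prop}

\begin{proof}
Here $\theta$ is bounded from below. Let $\zeta(y)$ be smooth and convex, with $\zeta=0$ on $[0,1]$ and $\zeta'=1$ on $[2,\infty)$. The vertical moment $N=d\int_0^\infty\zeta V\,dy$ satisfies
\[
-N''+q^2N=d\int_1^2\zeta''V\,dy+\int_1^2\zeta\varphi_a\,dy .
\]
By \eqref{H1}, the integral of the first term on the right over $[x-1,x]$ is at most $Cw(x)$. Since $G$ varies by a bounded factor on unit intervals, we get
\[
N\leq C\,G*\Big(w+\int_0^\infty\varphi_a\,dy\Big).
\]
Comparing with \eqref{conv}, we find $N\leq RW/2$ for some $R=R(\eps)$. As $\zeta\geq y-2$, it follows that $d\int_{R+2}^\infty V\,dy\leq W/2$, that is,
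\[
\frac W2\leq w+d\int_0^{R+2}V\,dy .
\]
Integrating over $[x-1,x]$ and using \eqref{H1} again, we obtain $w\geq cW$, with $c\leq1$. Then \eqref{W} gives $W''\leq(q^2-c\theta)W$. Hence $W(b)\geq W(a)e^{-\sqrt{q^2-c\theta}\,(b-a)}$, and we conclude by \eqref{H2}.
\end{proof}

We finally go back from the Laplace variable to the time variable. For $b=a+\ell$, set
\[
M(t)=\int_{Q_b}v_a(t).
\]

\begin{prop}\label{prop:time}
There is $\Lambda>0$ such that, for $\ell$ large and every $k\in[k_*,k^*]$, some $\tau\in[0,\Lambda\ell]$ satisfies $M(\tau)\geq\ell^{-5}e^{k\tau-\Gamma(k;a,b)}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:field}$(a)$ to $e^{kt}V$, with $t=1+|b-x|/(2dq)$. This gives
\[
\int_{Q_b}V\geq c\,(1+|b-x|)^{-2}e^{-q|b-x|}\int_{Q_x}V\qquad\text{for all }x\in\R .
\]
By \eqref{H1}, both $e^{-q\ell}$ and $e^{-q|b-x|}w(x)$, for $|b-x|\leq2\ell$, are therefore at most $C\ell^2\int_{Q_b}V$. In \eqref{conv} evaluated at $b$, the source term and the region $|b-x|>2\ell$ contribute at most $Ce^{-q\ell}$. Hence $W(b)\leq C\ell^3\int_{Q_b}V$, and \eqref{H2} yields
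\[
\int_0^\infty e^{-kt}M(t)\,dt\geq c\,\ell^{-3}e^{-\Gamma(k;a,b)} .
\]
By \eqref{moment} with $\alpha=0$, $M(t)\leq e^{rt}$. Choose $\Lambda$ with $(k_*-r)\Lambda=2q(k^*)$. Since $\Gamma\leq q(k^*)\ell$, the times $t>\Lambda\ell$ contribute less than half of this lower bound when $\ell$ is large. The result follows.
\end{proof}

\section{The invasion time}\label{sec:time}

We now prove Theorem~\ref{th:time}. Throughout, $x$ is large.

\subsection{The estimate ahead of the front}

If $D\leq2d$, then \eqref{moment} bounds $\int e^{\alpha_Kx}u+\int e^{\alpha_Kx}v$ by $Ce^{2rt}$. For $t\leq x/c_K-E(x)$, the mass within distance $1$ of the abscissa $x$ is thus at most $Ce^{-2rE(x)}$. We conclude by uniform continuity.

Let $D>2d$, and let $a_0>0$ be such that the initial data vanish for $x\geq a_0-1$. Comparison in the field gives $v\leq C\min\{1,e^{\alpha_K(c_Kt-y)}\}$. Hence
\[
m(t,x):=Du(t,x)+d\int_0^\infty v(t,x,y)\,dy\leq C(1+t).
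\]
Set $F_k(x)=\int_0^\infty e^{-kt}m(t,x)\,dt$, which is bounded uniformly in $k\geq k_*$. For $x>a_0-1$, the Laplace transform of $(u,v)$ solves \eqref{lin} with $g_1=0$ and $g_2\leq0$. Its cumulated density is at most $F_k$. By Lemma~\ref{lem:mp},
\begin{equation}\label{step}
F_k(b)\leq F_k(a)\,e^{-\Gamma(k;a,b)}\qquad\text{for }a_0\leq a\leq b .
\end{equation}
The boundedness of the solution allows us to lower $k$. Namely, for $k_*\leq k'\leq k$ and $\tau\leq x/c_K$,
\begin{equation}\label{switch}
F_k(a)\leq e^{-k\tau}\quad\Longrightarrow\quad F_{k'}(a)\leq Cx\,e^{-k'\tau} .
\end{equation}
This is clear if $\tau\leq0$. Otherwise, split the integral at $t=\tau$. The first part is at most $e^{(k-k')\tau}F_k(a)$, and the second is at most $C(1+\tau)e^{-k'\tau}$.

Take a sum in \eqref{T} larger than $T(x)-1$, and let $\delta=\sqrt{(\log x)/x}$. We modify it in three steps, using Proposition~\ref{prop:Gamma}.
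\begin{itemize}
\item Replace each $x_i$ with $\max\{x_i,a_0\}$. By $(a)$ and $(c)$, this costs at most $C$.
\item Round each $k_i$ up to the grid $\{k_*(1+\delta)^j:j\geq0\}$. By $(d)$, this costs at most $\delta x/c_K$.
\item Merge adjacent intervals with the same $k_i$. By $(b)$, this costs nothing.
\end{itemize}
The $k_i$ are now distinct points of the grid, so $\sum1/k_i\leq C/\delta$. Using \eqref{step} and \eqref{switch} in turn, we obtain $F_{k_n}(x)\leq e^{-k_n\tau}$ with
\[
\tau=\sum_{i=1}^n\frac{\Gamma(k_i;x_{i-1},x_i)-C\log x}{k_i}\geq T(x)-CE(x).
\]
Therefore $\int_0^{\tau-E(x)}m(t,x)\,dt\leq e^{-k_*E(x)}$. The first part of Theorem~\ref{th:time} follows by uniform continuity.

\subsection{The choice of a schedule}

Let $D>2d$. Fix $k^*>2r$ with $q(k^*)/k^*<q(k_*)/k_*$. Put
\[
n=\lfloor\sqrt{x/\log x}\rfloor,\qquad\ell=x/n,\qquad x_i=i\ell,
\]
so that $\ell$ and $n\log\ell$ are $O(E(x))$. Write $\Gamma_i(k)=\Gamma(k;x_{i-1},x_i)$, and let $M_i$ be the function $M$ associated with $[x_{i-1},x_i]$. Define
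\[
T^\sharp(x)=\sup\Big\{\sum_{i=1}^n\frac{\Gamma_i(k_i)}{k_i}\ :\ k^*\geq k_1\geq\dots\geq k_n\geq k_*\Big\}\leq T(x).
\]
With $B=\Lambda k^*+q(k^*)$, consider the compact sets
\[
\mathcal O_i=\big\{(\tau,g)\in[0,\Lambda\ell]\times[-B\ell,B\ell]\ :\ M_i(\tau)\geq\ell^{-5}e^g\big\}.
\]
An element of $\mathcal O_i$ is a way of crossing the $i$-th interval in time $\tau$ with logarithmic gain $g$.

\begin{lem}\label{lem:schedule}
There are $(\tau_i,g_i)\in\mathcal O_i$ such that $\sum_i\tau_i\leq T^\sharp(x)+C\ell$ and $\sum_{i>j}g_i\geq-C\ell$ for every $j\geq0$.
\end{lem}

\begin{proof}
\emph{Step 1: the extreme values of $k$.} By Proposition~\ref{prop:time}, for each $k\in[k_*,k^*]$ the set $\mathcal O_i$ contains a point with $g=k\tau-\Gamma_i(k)$. We claim that one can take $g\geq0$ for $k=k_*$ and $g\leq0$ for $k=k^*$. Write $q_*=q(k_*)$.

For $k=k_*$, take $\tau=\ell/(2dq_*)$. Then
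\[
g=k_*\tau-q_*\ell=r\tau-\frac{\ell^2}{4d\tau}=(2r-k_*)\tau\geq0,
\]
and $(\tau,g)\in\mathcal O_i$ by Lemma~\ref{lem:field}$(a)$.

For $k=k^*$, note that $Dq_*^2=dq_*^2+r=k_*$. So \eqref{moment} with $\alpha=q_*$ gives $M_i(\tau)\leq Ce^{k_*\tau-q_*\ell}$, whence $g\leq k_*\tau-q_*\ell+C\log\ell$. Since $k^*\tau\leq g+q(k^*)\ell$, we get
\[
\Big(1-\frac{k_*}{k^*}\Big)g\leq k_*\Big(\frac{q(k^*)}{k^*}-\frac{q_*}{k_*}\Big)\ell+C\log\ell<0 .
\]

\emph{Step 2: duality.} Let $0\leq\lambda_1\leq\dots\leq\lambda_n$, and let $k_i$ be the projection of $1/\lambda_i\in(0,\infty]$ on $[k_*,k^*]$. By Step 1,
\[
\min_{\mathcal O_i}(\tau-\lambda_ig)\leq\Gamma_i(k_i)/k_i ,
\]
and the sum of the right-hand sides is at most $T^\sharp(x)$. The minimax theorem \cite{Sion} applies to the function $\sum(\tau_i-\lambda_ig_i)$, on the product of the compact convex set $\prod\operatorname{conv}\mathcal O_i$ and the cone of these $\lambda$. It provides $(\bar\tau_i,\bar g_i)\in\operatorname{conv}\mathcal O_i$ with $\sum(\bar\tau_i-\lambda_i\bar g_i)\leq T^\sharp(x)$ for every such $\lambda$. Taking $\lambda=0$, and then large multiples of $\mathbf 1_{\{i>j\}}$, we find
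\[
\sum_i\bar\tau_i\leq T^\sharp(x),\qquad\sum_{i>j}\bar g_i\geq0\quad\text{for every }j .
\]

\emph{Step 3: rounding.} We use an argument of B\'ar\'any and Grinberg \cite{BG}. Introduce the points $(\bar\tau_i,\bar g_i)$ one at a time, and call an index settled if its current point lies in $\mathcal O_i$. Whenever three indices are unsettled, the Shapley--Folkman lemma in $\R^2$ lets us move their points within the sets $\operatorname{conv}\mathcal O_i$, keeping their sum, so that one of them becomes settled. Settled points are never moved again. At the end, settle the remaining indices arbitrarily.

After stage $j$, at most two of the first $j$ points differ from their final values. So every partial sum has changed by at most $2\max_i\operatorname{diam}\mathcal O_i\leq C\ell$.
\end{proof}

If $D\leq2d$, we keep the same $n$ and $\ell$ and take $(\tau_i,g_i)=(\ell/c_K,0)$. Then $M_i(\tau_i)\geq\ell^{-5}$ by Lemma~\ref{lem:field}$(a)$. The conclusion of Lemma~\ref{lem:schedule} thus holds with $T^\sharp(x)=x/c_K$ and $\Lambda=1/c_K$.

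\subsection{The estimate behind the front}

By \eqref{lingrowth}, there is $C_1$ such that $\eta v_a\leq\ell^{-1/\beta}$ for $t\leq\Lambda\ell+1$ whenever $\eta\leq e^{-C_1\ell}$. Since $f(v)\geq rv-Cv^{1+\beta}$ on $[0,1]$, the pair $\eta e^{-Ct/\ell}(u_a,v_a)$ is then a subsolution of \eqref{model} on this time interval. Moreover, $v_{x_{i-1}}(\tau_i+1)\geq cM_i(\tau_i)$ on $Q_{x_i}$, by Lemma~\ref{lem:field}$(a)$. Hence, for such $\eta$,
\[
v(t)\geq\eta\ \text{ on }Q_{x_{i-1}}\quad\Longrightarrow\quad v(t+\tau_i+1)\geq\eta\,\ell^{-6}e^{g_i}\ \text{ on }Q_{x_i}.
\]
We have $v(1)\geq e^{-C_1\ell}$ on $Q_0$. Define $h_0=-C_1\ell$ and $h_i=\min\{-C_1\ell,\ h_{i-1}+g_i-6\log\ell\}$. By induction, $v\geq e^{h_n}$ on $Q_x$ at time $1+n+\sum\tau_i$. By Lemma~\ref{lem:schedule}, this time is at most $T^\sharp(x)+CE(x)$, and
\[
h_n=-C_1\ell+\min_{0\leq j\leq n}\sum_{i>j}(g_i-6\log\ell)\geq-CE(x).
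\]
Apply Lemma~\ref{lem:field}$(b)$, first with $R=2$ and then with any $R$. We obtain $C$, independent of $R$, such that
\begin{equation}\label{behind}
v(t)\geq\eta_0\ \text{ on }[x-R,x+R]\times[1,R]\qquad\text{for }t\geq T^\sharp(x)+CE(x)+C_R .
\end{equation}

Now let $\xi_j\to\infty$ and $t_j\geq T(\xi_j)+(C+1)E(\xi_j)$. Along a subsequence, the translates of $(u,v)$ by $(t_j,\xi_j)$ and those of $(U_\infty,V_\infty)$ by $\xi_j$ converge locally uniformly. The two limits are entire solutions of the same system, whose exchange terms satisfy \eqref{hyp}. Both satisfy $v\geq\eta_0$ for $y\geq1$, so they coincide by Proposition~\ref{prop:entire}. This completes the proof of Theorem~\ref{th:time}. \qed

\medskip
Comparing \eqref{behind} with the estimate ahead of the front, we also obtain
\begin{equation}\label{sharp}
T(x)-CE(x)\leq T^\sharp(x)\leq T(x).
\end{equation}

\section{Dependence on the diffusivity and on the exchange terms}\label{sec:mono}

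\begin{proof}[Proof of Theorem~\ref{th:mono}]
We mark with a tilde the objects associated with $(\tilde D,\tilde\mu,\tilde\nu)$. If $\tilde D\leq2d$, all three statements are trivial. In $(i)$ and $(ii)$ we may also assume $D\geq2d$. Indeed, if $D<2d$, replacing $(D,\mu)$ with $(2d,2d\mu/D)$ changes neither $T$ nor $\sigma$. Thus $\tilde k_*\leq k_*\leq2r$.

\emph{Proof of $(i)$.} Let $k\geq\tilde k_*$. If $k\geq k_*$, then $\tilde\Gamma(k;a,b)\leq\Gamma(k;a,b)$ by Proposition~\ref{prop:Gamma}$(d)$. If $k<k_*$, then
\[
\frac{\tilde\Gamma(k;a,b)}{k}\leq\frac{q(k)}{k}(b-a)\leq\frac{q(k_*)}{k_*}(b-a)=\frac{\Gamma(k_*;a,b)}{k_*}.
\]
The map $k\mapsto\max\{k,k_*\}$ preserves the order, so $\tilde T\leq T$.

\emph{Proof of $(ii)$.} Now $\tilde k_*<k_*$. Let $k^*$ be the number used to define $\tilde T^\sharp$. The function $q(k)/k$ is continuous, and strictly increasing on $[\tilde k_*,k_*]$. Apply Proposition~\ref{prop:gain} to the second road, for $k\geq(\tilde k_*+k_*)/2$. We find $\eps,c>0$ such that
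\begin{equation}\label{low}
\frac{\tilde\Gamma(k;a,b)}{k}\leq\frac{\Gamma(k_*;a,b)}{k_*}-c(b-a)\qquad\text{for }\tilde k_*\leq k\leq k_*+\eps .
\end{equation}

Next let $k_*+\eps<k\leq k^*$. Keep $q=q(k)$, $\sigma$ and $\nu$ fixed, and denote by $H(\cdot)$ the quantity $\Gamma/(b-a)$ as a function of $\theta$. The values $\theta$ and $\tilde\theta$ of the two roads satisfy $\theta\geq c$ and $\tilde\theta/\theta\geq1+c$. Proposition~\ref{prop:gain} gives $H(\theta)\leq q-c_1$. By Proposition~\ref{prop:Gamma}$(a)$, a small fixed $\theta_1<\theta$ satisfies $H(\theta_1)\geq\sqrt{q^2-\theta_1}\geq q-c_1/2$. Parts $(d)$ and $(e)$ of the same proposition then yield
\begin{equation}\label{high}
\frac{\tilde\Gamma(k;a,b)}{b-a}\leq H(\tilde\theta)\leq H(\theta)-\frac{c_1}{2}\,\frac{\log(\tilde\theta/\theta)}{\log(\theta/\theta_1)}\leq\frac{\Gamma(k;a,b)}{b-a}-c .
\end{equation}

The map which sends $k\leq k_*+\eps$ to $k_*$ and fixes larger values preserves the order. So \eqref{low} and \eqref{high} give $\tilde T^\sharp(x)\leq T(x)-cx$, and we conclude by \eqref{sharp}.

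\emph{Proof of $(iii)$.} Note that $\tilde\mu$ satisfies \eqref{hyp}, with other constants. Since $\nu$ is constant, translating $\mu$ amounts to translating the interval $[a,b]$. By \eqref{jensen} and Proposition~\ref{prop:Gamma}$(c)$, for $k>k_*$ and $b-a$ large,
\[
\tilde\Gamma(k;a,b)\geq\int\Gamma(k;a-z,b-z)\,d\rho(z)\geq\Gamma(k;a,b)-Ck .
\]
For $k=k_*$ the two exponents are equal. Hence $\tilde T(x)\geq T^\sharp(x)-Cn$, and we conclude by \eqref{sharp}.
\end{proof}

\section{Two settings where monotonicity fails}\label{sec:counter}

\subsection{Curved roads}

We prove Theorem~\ref{th:curved}. Existence and comparison for \eqref{curved} are given in \cite[Section 2]{Du}. Solutions are bounded, since large multiples of $(\nu/\mu,1)$ are supersolutions.

The road consists of long straight sections separated by deep wells. A moderately fast road accelerates the invasion on each straight section. A very fast road drains its users into the wells.

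Let $h_0$ be smooth, even and $1$-periodic, with $h_0(1/2)=-1$. Assume that it is strictly decreasing on $[0,1/2]$ and vanishes to infinite order at $0$. We take $h$ to be $L$-periodic, with
\[
h(x)=H\,h_0(Nx)\ \text{ on }[0,1],\qquad h=0\ \text{ on }[1,L].
\]
The parameters are chosen in the order $L$, $N$, $D_2$, $H$.

\medskip\noindent\emph{Step 1: acceleration for $D_1$, whatever $N$ and $H$.} Consider the straight road with diffusivity $D_1$ and initial data $(0,\eta_0\varphi)$. Here $V_\infty\equiv1$. By \cite{BRR}, or by Theorems~\ref{th:time} and~\ref{th:mono}, there are $\ell_1,t_1>0$ with $\ell_1/t_1>c_K$ and $v(t_1)>\eta_0$ on $Q_{\ell_1}$. The solutions truncated to $(-R,R)\times[0,R)$, with zero Dirichlet conditions, increase to this solution as $R\to\infty$. So one of them satisfies the same inequality.

By comparison, any solution of \eqref{curved} has the following property. If $h=0$ on $[x-R,x+R]$ and $v(t)\geq\eta_0$ on $Q_x$, then $v(t+t_1)\geq\eta_0$ on $Q_{x+\ell_1}$.

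Take $L=j\ell_1+2R+1$ with $j\in\mathbb N$. In time $jt_1$, the inequality $v\geq\eta_0$ passes from $Q_{1+R}$ to $Q_{L-R}$. Since the field contains $\Omega$, Lemma~\ref{lem:field}$(b)$ carries it on to $Q_{L+1+R}$ in a time $t_2$ independent of $j$, $N$ and $H$. We fix $j$ so large that $L/(jt_1+t_2)>c_K$. Iterating over the periods, and using Lemma~\ref{lem:field}$(b)$ to start and to fill the gaps, we get the first statement.

\medskip\noindent\emph{Step 2: reduction of the second statement.} Write $\alpha=\alpha_K$ and $D=D_2$. We look for Lipschitz functions $\psi_1$ on the road and $\psi_2$ in the field, both comparable to $e^{\alpha x}$, which satisfy in the weak sense
\begin{equation}\label{adj}
d\Delta\psi_2\leq r\psi_2,\qquad d\partial_n\psi_2+\nu\psi_2\geq\nu\psi_1,\qquad D\partial_s^2\psi_1+\mu(\psi_2-\psi_1)\leq2r\psi_1 .
\end{equation}
Testing \eqref{curved} against them gives $\int u\psi_1+\int v\psi_2\leq Ce^{2rt}$. As $2r=\alpha c_K$, the second statement then follows by uniform continuity.

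\medskip\noindent\emph{Step 3: the function $\psi_1$.} Define $\eps$ by $(1+\eps)^N=e^{\alpha L}$, and fix $N\geq2$ so large that $\eps\leq1/10$ and $5\eps\mu\leq r$. Cut the road at the right end of each well, into arcs $I_j=(s_{j-1},s_j)$, with $s_0$ located at $x=1$. Each arc consists of one well, possibly preceded by a straight section. Set
\[
A_j=\sup_{I_j}e^{\alpha x},\qquad B_j=\tfrac18e^{-\alpha L}(1+\eps)^j .
\]
Then $B_j\leq e^{\alpha x}/8$ on $I_j$, and $A_j\leq C_LB_j$, where $C_L$ depends only on $\alpha$ and $L$. For a point of $I_j$ at height $y$, the arclength distances to the two ends of $I_j$ lie in $[|y|,|y|+L]$ and $[2H-|y|,2H-|y|+L]$.

Let $\omega=\sqrt{r/D}$ and
\[
P(s)=\sum_jB_je^{-\omega|s-s_j|},\qquad b(y)=e^{\omega y}+e^{-\omega(2H+y)}\quad(-H\leq y\leq0).
\]
We have $DP''\leq rP$ in the sense of distributions. Also $b\leq2$, $|b'|\leq\omega b$ and $b''=\omega^2b$. On $I_j$, keeping the two nearest terms for the lower bound and summing a geometric series for the upper bound, we get
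\[
\frac{e^{-\omega L}}{1+\eps}\,B_jb(y)\leq P\leq\frac{B_jb(y)}{1-(1+\eps)e^{-2\omega H}} ,
\]
provided the last denominator is positive.

Let $P_1$ be the convolution in $s$ of $e^{-\omega|s|}/(2\sqrt{Dr})$ with the function equal to $\mu A_je^{\alpha y}$ on $I_j$. Then $-DP_1''+rP_1=\mu A_je^{\alpha y}$ on $I_j$. If $\omega\leq\alpha/2$, then
\[
\int_{I_j}e^{\alpha y}e^{\omega(|y|+L)}\,ds\leq e^{\alpha L/2}(L+4/\alpha).
\]
Each point of $I_j$ is within arclength $|y|+L$ of an end of $I_j$. Therefore $P_1\leq CD^{-1/2}P$, with $C$ independent of $D$ and $H$.

Choosing $D>D_1$ large and then $H$ large, we see that $\psi_1=P+P_1$ satisfies on $I_j$
\begin{equation}\label{psi1}
(1-2\eps)B_jb(y)\leq\psi_1\leq(1+\eps)B_jb(y)\leq\tfrac12e^{\alpha x}.
\end{equation}
We also require $D$ to be large enough that $(\nu-d\omega)(1+2\eps)\geq\nu(1+\eps)$.

\medskip\noindent\emph{Step 4: the function $\psi_2$.} Set $\psi_2=e^{\alpha x}$ for $y\geq0$, and
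\[
\psi_2=\min\big\{e^{\alpha x},\ A_je^{\alpha y}+(1+2\eps)B_jb(y)\big\}\qquad\text{in the $j$-th well.}
\]
The minimum equals $e^{\alpha x}$ near the mouth of the well. Both competitors satisfy the first inequality of \eqref{adj}, since $\omega\leq\alpha$. They also satisfy the second one. Indeed, by \eqref{psi1} and $\nu\geq2d\alpha$,
\[
(\nu-d\alpha)e^{\alpha x}\geq\nu\psi_1,\qquad(\nu-d\alpha)A_je^{\alpha y}+(\nu-d\omega)(1+2\eps)B_jb\geq\nu\psi_1 .
\]
A minimum of supersolutions of a Robin problem is a weak supersolution, so $\psi_2$ satisfies these two inequalities.

Finally, on $I_j$ we have
\[
\psi_2-\psi_1\leq A_je^{\alpha y}+4\eps B_jb\leq A_je^{\alpha y}+5\eps\psi_1 .
\]
Hence $D\partial_s^2\psi_1+\mu(\psi_2-\psi_1)\leq(r+5\eps\mu)\psi_1\leq2r\psi_1$. This proves \eqref{adj} and Theorem~\ref{th:curved}. \qed

\subsection{Truncated fields}

We prove Proposition~\ref{prop:strip}. By definition $c_R^*=\min_{\alpha>0}k/\alpha$, where $k=k(\alpha)$ is the unique number for which
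\begin{equation}\label{eig}
\begin{cases}
D(\partial_x+\alpha)^2U+\nu V(x,0)-\mu U=kU,\\
d(\partial_x+\alpha)^2V+d\partial_y^2V+rV=kV,\\
-d\partial_yV(x,0)=\mu U-\nu V(x,0),\qquad V(x,R)=0
\end{cases}
\end{equation}
has a positive periodic solution. By \cite[Propositions 3.3 and 3.4]{GMZ}, $k>d\alpha^2+r-d\pi^2/R^2>0$, and $k$ has an upper bound independent of the period.

Take $\mu=\nu=m(x/L)$, with $m$ smooth, positive, $1$-periodic and non-constant. Brackets $\langle\cdot\rangle$ denote averages in $x$. For $b\geq0$, let $\lambda(b)<d\pi^2/R^2$ be the principal eigenvalue of $-d\partial_y^2$ on $(0,R)$ with the conditions $d\chi'(0)=b\chi(0)$ and $\chi(R)=0$. It is Lipschitz and strictly increasing in $b$. By strict concavity,
\[
b_1(k):=\Big\langle\frac{km}{k+m}\Big\rangle<b_2(k):=\frac{k\langle m\rangle}{k+\langle m\rangle}\qquad\text{for }k>0 .
\]
Let $K_i(\alpha)$ be the solution of $k+\lambda(b_i(k))=d\alpha^2+r$, and let $c_i=\min_{\alpha>0}K_i(\alpha)/\alpha$. Then $K_1>K_2$, and so $c_1>c_2$.

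\medskip\noindent\emph{The limit $D\to0$ with $L$ fixed.} Let $\eta=U/V(\cdot,0)$, $\ \bar\eta=\mu/(k+\mu)$ and $z=U'/U+\alpha$. The road equation reads $k+\mu=\mu/\eta+D(z'+z^2)$. Multiply it by $\bar\eta^2$ and average. Since $\langle\bar\eta^2(z'+z^2)\rangle\geq-\langle\bar\eta'^2\rangle$, we get
\[
\langle\mu\bar\eta^2/\eta\rangle\leq\langle\mu\bar\eta\rangle+CD/L^2 .
\]
As $\eta+\bar\eta^2/\eta\geq2\bar\eta$, it follows that $\langle\mu(1-\eta)\rangle\leq b:=b_1(k)+CD/L^2$.

By Jensen's inequality, $\bar V=\exp\langle\log V\rangle$ satisfies
\[
-d\bar V''\geq(d\alpha^2+r-k)\bar V,\qquad d\bar V'(0)=\langle\mu(1-\eta)\rangle\bar V(0)\leq b\bar V(0).
\]
Testing against the eigenfunction $\chi$ gives $d\alpha^2+r-k\leq\lambda(b)$. Hence $k\geq K_1(\alpha)-CD/L^2$ for all $\alpha$, and $\liminf_{D\to0}c_R^*\geq c_1$.

\medskip\noindent\emph{The limit $L\to0$ with $D\leq d$ fixed.} Let $\alpha$ be a point where $c_2$ is attained, and normalize $(U,V)$ in $L^\infty$. The coefficients of \eqref{eig} are bounded, so the eigenfunctions are uniformly H\"older continuous. Along a subsequence they converge uniformly to a non-trivial non-negative pair independent of $x$. Averaging \eqref{eig} in $x$ shows that this pair solves the problem with $\mu=\nu=\langle m\rangle$. Eliminating $U$, we find that the limit of $k$ satisfies
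\[
k+\lambda\big(b_2(k-D\alpha^2)\big)=d\alpha^2+r ,
\]
so that it is at most $K_2(\alpha)+D\alpha^2$. Hence $\limsup_{L\to0}c_R^*\leq c_2+D\alpha$.

\medskip
Choose $D_2$ small, and then $L$ small, so that $c_R^*(D_2)<c_1$. Every sufficiently small $D_1$ then satisfies $c_R^*(D_1)>c_R^*(D_2)$. \qed

\paragraph{Remaining questions.} The last example uses small diffusivities. We do not know whether $c_R^*$ is monotone on $[2d,\infty)$. Nor do we know whether the error $E(x)$ in Theorem~\ref{th:time} is optimal. Finally, when the reaction term depends on $x$, the quantity $\theta$ may change sign along the road, and our proof of Lemma~\ref{lem:mp} no longer applies.

\begin{thebibliography}{99}

\bibitem{Af} E.~Affili, \emph{A Fisher-KPP model with a fast diffusion line in periodic media}, arXiv:2009.14760.

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math., 30 (1978), pp.~33--76.

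\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces}, Linear Algebra Appl., 41 (1981), pp.~1--9.

\bibitem{BDR} H.~Berestycki, R.~Ducasse, and L.~Rossi, \emph{Generalized principal eigenvalues for heterogeneous road-field systems}, arXiv:1810.13180.

\bibitem{BH} H.~Berestycki and F.~Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math., 55 (2002), pp.~949--1032.

\bibitem{BN} H.~Berestycki and G.~Nadin, \emph{Spreading speeds for one-dimensional monostable reaction-diffusion equations}, J. Math. Phys., 53 (2012), 115619.

\bibitem{BRR} H.~Berestycki, J.-M. Roquejoffre, and L.~Rossi, \emph{The influence of a line with fast diffusion on Fisher-KPP propagation}, J. Math. Biol., 66 (2013), pp.~743--766.

\bibitem{BGT} B.~Bogosel, T.~Giletti, and A.~Tellini, \emph{Propagation for KPP bulk-surface systems in a general cylindrical domain}, arXiv:2006.14224.

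\bibitem{Du} R.~Ducasse, \emph{Influence of the geometry on a field-road model: the case of a conical field}, arXiv:1705.01304.

\bibitem{ES} M.~El Smaily, \emph{The non-monotonicity of the KPP speed with respect to diffusion in the presence of a shear flow}, Proc. Amer. Math. Soc., 141 (2013), pp.~3553--3563.

\bibitem{Fr} M.~Freidlin, \emph{Limit theorems for large deviations and reaction-diffusion equations}, Ann. Probab., 13 (1985), pp.~639--675.

\bibitem{GGN} J.~Garnier, T.~Giletti, and G.~Nadin, \emph{Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media}, J. Dynam. Differential Equations, 24 (2012), pp.~521--538.

\bibitem{GF} J.~G\"artner and M.~Freidlin, \emph{On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl., 20 (1979), pp.~1282--1286.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

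\bibitem{GMZ} T.~Giletti, L.~Monsaingeon, and M.~Zhou, \emph{A KPP road-field system with spatially periodic exchange terms}, Nonlinear Anal., 128 (2015), pp.~273--302; arXiv:1504.02028.

\bibitem{HL} C.~Henderson and K.-Y. Lam, \emph{A Hamilton-Jacobi approach to road-field reaction-diffusion models}, arXiv:2407.15760.

\bibitem{Na} G.~Nadin, \emph{The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator}, SIAM J. Math. Anal., 41 (2010), pp.~2388--2406.

\bibitem{Pa} A.~Pauthier, \emph{The influence of a line with fast diffusion and nonlocal exchange terms on Fisher-KPP propagation}, arXiv:1408.1584.

\bibitem{Si} D.~Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab., 4 (1976), pp.~914--924.

\bibitem{Sion} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math., 8 (1958), pp.~171--176.

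\bibitem{Te} A.~Tellini, \emph{Propagation speed in a strip bounded by a line with different diffusion}, J. Differential Equations, 260 (2016), pp.~5956--5986.

\bibitem{Zh} M.~Zhang, \emph{Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat}, arXiv:2205.05332.

\end{thebibliography}
\end{document}
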